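\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\tc}{\tilde{\chi}}

\title{A short proof of the Li--Xia--Zhou theorem on normal Cayley graphs
on symmetric groups generated by cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C(n,I)$ consist of the cycles in $S_n$ whose lengths belong to a nonempty
set $I\subseteq\{2,\ldots,n\}$. For $n\ge7$, Li, Xia and Zhou showed that at most
four irreducible representations attain the strictly second largest eigenvalue
of $\Cay(S_n,C(n,I))$, and they listed the candidates for every $I$. We give a
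short proof of this theorem, including all its uniqueness and multiplicity
statements. The proof uses a single induction and needs no separate verification
of the theorem for small $n$. We also show by an example that the number four
cannot be lowered.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs below are finite and simple, and the eigenvalues of a graph are those of
its adjacency matrix. For a regular graph, no eigenvalue exceeds the degree, and
the degree occurs once for each connected component. The next distinct
eigenvalue is called the \emph{strictly second largest eigenvalue} \cite{LXZ1}.

Given a finite group $G$ and an inverse-closed set $S$ of nonidentity elements,
the \emph{Cayley graph} $\Cay(G,S)$ is obtained by joining each $g\in G$ to the
elements of $gS$. It is \emph{normal} if $S$ is a union of conjugacy classes.

The gap between the two largest eigenvalues of a connected regular graph controls
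its expansion; see the survey \cite{HLW}. For Cayley graphs on $S_n$ the central
result on this gap is the theorem of Caputo, Liggett and Richthammer \cite{CLR},
conjectured by Aldous: if $S$ is a generating set of transpositions, then the
second largest eigenvalue comes from the standard representation. A Cayley graph
on $S_n$ whose strictly second largest eigenvalue comes from this representation
is accordingly said to have the \emph{Aldous property} \cite{LXZ1}.

Write $C(n,k)$ for the class of $k$-cycles in $S_n$, and
$C(n,I)=\bigcup_{k\in I}C(n,k)$ for $\emptyset\ne I\subseteq\{2,\ldots,n\}$.
The graph $\Cay(S_n,C(n,k))$ was treated for $k=2,3,4$ in \cite{DS,HH,HHC}, and
for $k=n-1,n$ by Siemons and Zalesski \cite{SZ}. Maleki and Razafimahatratra
\cite{MR} settled further cases and conjectured the Aldous property for all
$2\le k\le n-2$. Li, Xia and Zhou \cite{LXZ} proved this as part of a theorem
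covering every $I$ and every $n\ge7$, which is displayed in Table~\ref{tab:main}.
Later, X.~Li \cite{Li} obtained the character inequality behind the conjecture in
a different way, from the tree formula of Frumkin, James and Roichman \cite{FJR}.
Lv and Zhou \cite{LZ}, building on Parzanchevski and Puder \cite{PP}, studied the
Aldous property of general normal Cayley graphs on $S_n$, mainly for large $n$.
We know of no proof of the whole of Table~\ref{tab:main} other than the original
one, which rests on fourteen lemmas, three inductions and a number of direct
checks for $n=7,8,9$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}cllc@{}}
\toprule
$I\cap\{n-1,n\}$ & Conditions & Partitions & Multiplicity\\
\midrule
$\emptyset$ & $I$ odd & $(n-1,1)$ and $(2,1^{n-2})$ & $2(n-1)^2$\\
 & $I=\{2,3\}$ & $(n-1,1)$ and $(1^n)$ & $(n-1)^2+1$\\
 & $I$ not odd, $\max I\ge5$ odd & $(1^n)$ & $1$\\
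 & $\max I$ even & $(n-1,1)$ & $(n-1)^2$\\
\midrule
$\{n-1\}$ & $n$ even, $I$ not odd & $(1^n)$ & $1$\\
 & $n$ even, $I$ odd & among $(n-1,1)$, $(2,1^{n-2})$, & \\
 & & \quad $(n-3,2,1)$, $(3,2,1^{n-5})$ & \\
 & $n$ odd & among $(n-1,1)$, $(2,1^{n-2})$, & \\
 & & \quad $(n-3,2,1)$, $(2^2,1^{n-4})$ & \\
\midrule
$\{n\}$ & $n$ odd, $I$ not odd & $(1^n)$ & $1$\\
 & $n$ odd, $I$ odd & $(n-2,1^2)$ and $(3,1^{n-3})$ & $\frac{(n-1)^2(n-2)^2}{2}$\\
 & $n$ even & among $(n-2,1^2)$, $(2,1^{n-2})$ & \\
\midrule
$\{n-1,n\}$ & $n$ even & among $(1^n)$, $(n-2,1^2)$, $(2,1^{n-2})$ & \\
 & $n$ odd & among $(1^n)$, $(n-2,1^2)$, & \\
 & & \quad $(3,1^{n-3})$, $(2^2,1^{n-4})$ & \\
\bottomrule
\end{tabular}
\caption{The partitions attaining the strictly second largest eigenvalue of
$\Cay(S_n,C(n,I))$ for $n\ge7$. The set $I$ is called \emph{odd} if all its
elements are odd.}
\label{tab:main}
\end{table}

Our purpose is to prove all of Table~\ref{tab:main} more simply
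(Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}). Call a partition \emph{deep}
if it has at least three boxes outside its first row and at least three outside
its first column. Only eight partitions of $n$ are not deep, and their characters
are explicit. Two facts dispose of the deep ones.
\begin{itemize}
\item A deep character is nonzero on at most one of the three longest classes of
cycles, and the eigenvalue there is, up to sign, a product of hook lengths
(Lemma~\ref{lem:long}).
\item On a cycle with $j\ge4$ fixed points, a deep normalized character is at most
$\frac{(j-1)(j-2)}{(n-1)(n-2)}$ in absolute value (Lemma~\ref{lem:short}). Except
on transpositions, this is exactly the normalized character of $(n-2,1^2)$.
\end{itemize}
When $n\in I$, these facts compare all deep partitions with $(n-2,1^2)$ at once.
When $\max I=n-1$, they give an inequality $\Lambda\le\theta\Lambda+P$ with
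$\theta<1$ for the eigenvalue $\Lambda$ in question, which excludes the unwanted
partitions. The inductions in \cite{LXZ} that order the shapes $(n-m,1^m)$ and
$(n-m,2,1^{m-2})$ among themselves are then unnecessary. The first fact also
starts the one remaining induction, so no character table has to be inspected.

Several ingredients are taken from earlier work, although we prove them again.
Induction by the Branching Rule is used in this way in \cite{PP} and
\cite[Lemma~3.1]{LXZ}. The latter is essentially our Lemma~\ref{lem:short}(b), and
the second fact above appears as an intermediate line of its proof, where it is
weakened at once and not used again. Our Lemmas~\ref{lem:sign} and \ref{lem:std}
condense computations from \cite[Lemmas~3.3, 3.4 and 4.3]{LXZ}. Numbered
references to \cite{LXZ} are to the arXiv version of February 2023.

Section~\ref{sec:pre} recalls the standard facts that we use without proof.
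Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C} treat the cases
$\max I\le n-2$, $\max I=n-1$ and $\max I=n$, respectively. The paper ends with
an example in which four partitions attain the eigenvalue simultaneously.

\section{Preliminaries}\label{sec:pre}

Unless stated otherwise, $n\ge5$, the set $I\subseteq\{2,\ldots,n\}$ is nonempty,
$k$ is an integer with $2\le k\le n$, and
\[
j=n-k
\]
is the number of fixed points of a $k$-cycle. We identify a partition
$\zeta\vdash n$ with its Young diagram and write $\zeta'$ for its conjugate. Let
$\rho_\zeta$ be the corresponding irreducible representation of $S_n$, let
$\chi_\zeta(k)$ be the value of its character on a $k$-cycle, and put
\[
\tc_\zeta(k)=\frac{\chi_\zeta(k)}{\dim\rho_\zeta},\qquad
\omega_\zeta(k)=|C(n,k)|\,\tc_\zeta(k)=\frac{n!}{k\cdot j!}\,\tc_\zeta(k).
\]

\begin{pr}[\cite{DS,Z}]\label{pr:eig}
The eigenvalues of $\Cay(S_n,C(n,I))$ are the numbers
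\[
\lambda^I_\zeta=\sum_{k\in I}\omega_\zeta(k),\qquad \zeta\vdash n,
\]
where $\zeta$ contributes $(\dim\rho_\zeta)^2$ to the multiplicity of
$\lambda^I_\zeta$.
\end{pr}

Conjugating a partition multiplies its character by the sign character
\cite[2.1.8]{JK}, so
\begin{equation}\label{eq:conj}
\omega_{\zeta'}(k)=(-1)^{k-1}\omega_\zeta(k).
\end{equation}
The set $C(n,I)$ generates a nontrivial normal subgroup of $S_n$. If $I$ is not
odd, this subgroup is $S_n$, the graph is connected, and only $(n)$ gives the
degree. If $I$ is odd, the subgroup is $A_n$, there are two components, and
exactly $(n)$ and $(1^n)$ give the degree; in this case
$\lambda^I_{\zeta'}=\lambda^I_\zeta$ for all $\zeta$. The strictly second largest
eigenvalue, denoted by $\Lambda$, is the maximum of $\lambda^I_\zeta$ over the
remaining partitions. We say that $\zeta$ \emph{attains} $\Lambda$ if
$\lambda^I_\zeta=\Lambda$.

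The \emph{hook} of a box $x$ consists of $x$, the boxes to its right and the
boxes below it. Its size $h(x)$ is the \emph{hook length}, and $\ell(x)$ denotes
the number of boxes below $x$. Removing from $\zeta$ the border strip that joins
the two ends of this hook leaves a diagram $\zeta\setminus x$. For the top left
box $x$, this is the diagram obtained by deleting the first row and the first
column.

\begin{thm}[{\cite[Theorems 3.10.2, 4.10.2 and 2.8.3]{Sagan}}]\label{thm:rules}
Let $\zeta\vdash n$.
\begin{itemize}
\item[\rm(a)] {\rm(Hook-Length Formula)} $\dim\rho_\zeta=n!/\prod_{x\in\zeta}h(x)$.
\item[\rm(b)] {\rm(Murnaghan--Nakayama Rule)}
$\chi_\zeta(k)=\sum_{x:\,h(x)=k}(-1)^{\ell(x)}\dim\rho_{\zeta\setminus x}$, where
the empty diagram has dimension $1$.
\item[\rm(c)] {\rm(Branching Rule)} The restriction of $\rho_\zeta$ to $S_{n-1}$ is
the direct sum of the $\rho_\nu$, where $\nu$ runs over the diagrams obtained
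from $\zeta$ by removing one box. Hence, for $k<n$, the number $\tc_\zeta(k)$ is
a weighted average of the numbers $\tc_\nu(k)$.
\end{itemize}
\end{thm}

Define the \emph{depth} of $\zeta$ to be $\min\{n-\zeta_1,\,n-\zeta'_1\}$, so that
deep means of depth at least $3$. Deep partitions exist only for $n\ge6$, and
removing a box lowers the depth by at most $1$. Up to conjugation, the partition
of depth $0$ is $(n)$, that of depth $1$ is $(n-1,1)$, and those of depth $2$ are
$(n-2,2)$ and $(n-2,1^2)$. Table~\ref{tab:char} specializes the character
polynomials of \cite[Table~1]{PP} to cycles.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccc}
\toprule
$\zeta$ & $\dim\rho_\zeta$ & $\tc_\zeta(k)$\\
\midrule
$(n-1,1)$ & $n-1$ & $\frac{j-1}{n-1}$\\
$(n-2,2)$ & $\frac{n(n-3)}2$ & $\frac{j(j-3)+2\delta_{k,2}}{n(n-3)}$\\
$(n-2,1^2)$ & $\frac{(n-1)(n-2)}2$ & $\frac{(j-1)(j-2)-2\delta_{k,2}}{(n-1)(n-2)}$\\
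$(n-3,2,1)$ & $\frac{n(n-2)(n-4)}3$ & $\frac{j(j-2)(j-4)-3\delta_{k,3}}{n(n-2)(n-4)}$\\
\bottomrule
\end{tabular}
\caption{Normalized characters on a $k$-cycle; $\delta$ is the Kronecker delta.}
\label{tab:char}
\end{table}

We record some consequences of this table. First,
\begin{equation}\label{eq:std}
\omega_{(n-1,1)}(k)=(n-2)!\,\frac{n(j-1)}{k\cdot j!},
\end{equation}
which is positive for $k\le n-2$ and zero for $k=n-1$. Next,
$\omega_{(n-2,1^2)}(k)\ge0$ for all $k$, and
\begin{equation}\label{eq:top}
\begin{array}{c|ccc}
k & n-2 & n-1 & n\\ \hline
\omega_{(n-2,2)}(k) & -(n-1)(n-4)! & -2(n-2)(n-4)! & 0\\
\omega_{(n-2,1^2)}(k) & 0 & 0 & 2(n-3)!
\end{array}
\end{equation}
Finally, since $(j-1)(j-2)=j(j-3)+2$ and likewise for $n$,
\begin{equation}\label{eq:two}
0\le\omega_{(n-2,2)}(k)\le\omega_{(n-2,1^2)}(k)+2\delta_{k,2}
\qquad(2\le k\le n-3).
\end{equation}
For $k=2$ the two values of $\omega$ here are $(n-1)(n-4)/2$ and $n(n-5)/2$.

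\section{$\Cay(S_n,C(n,I))$ with $I\cap\{n-1,n\}=\emptyset$}\label{sec:A}

The three lemmas of this section will also serve in the later ones. We begin with
the longest cycles. The characters on $n$-cycles and $(n-1)$-cycles are well known
(see \cite[Lemma~4.10.3]{Sagan} and \cite[Lemma~4.3]{SZ}), but one argument covers
these and the $(n-2)$-cycles together. Put $g(x)=(x+1)(x-1)!$.

\begin{lem}\label{lem:long}
Let $\zeta\vdash n$ be deep, let $a=\zeta_1-1$ and $b=\zeta_1'-1$, and let $\mu$ be
obtained from $\zeta$ by deleting the first row and the first column. If
$k\ge n-2$, then $\omega_\zeta(k)=0$ unless $k=a+b+1$. If $k=a+b+1\ge n-2$, then
$\omega_\zeta(k)=(-1)^bP$, where $P$ is given by
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccccc}
\toprule
k & \mu & P & \text{range} & \text{upper bound for }P\\
\midrule
n & \emptyset & a!\,b! & a,b\ge3 & 6(n-4)!\\
n-1 & (1) & g(a)g(b) & a,b\ge2 & 3(n-3)(n-5)!\\
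n-2 & (2) & \frac{(a+1)!}{a-1}\,(b+2)(b-1)! & a\ge2,\ b\ge1 & \frac{3(n-3)!}{n-5}\\
\bottomrule
\end{array}
\]
and by the last row with $a$ and $b$ interchanged if $\mu=(1^2)$. In each row $P$ is
a log-convex function of $a$. If $n\ge7$, then
$\omega_\zeta(k)\le\frac65(n-3)!$ for all $k\ge n-2$.
\end{lem}

\begin{proof}
The hook of any box other than the top left one avoids the first row or the first
column; by symmetry, say the first row. Its length is at most
$n-\zeta_1\le n-3$ if $\zeta_1\ge3$, and at most $\zeta_1'\le n-3$ if
$\zeta_1\le2$. So only the top left box, whose hook length is $a+b+1$, can
contribute to Theorem~\ref{thm:rules}(b).

Suppose $k=a+b+1$. Then $\mu$ has $j\le2$ boxes, so $\dim\rho_\mu=1$ and the hook
lengths of $\mu$ have product $j!$. Let $P$ be the product of the hook lengths in
the first row and the first column of $\zeta$, omitting the top left box. By
Theorem~\ref{thm:rules}, $\chi_\zeta(k)=(-1)^b$ and
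$\dim\rho_\zeta=n!/(k\cdot j!\cdot P)$. Hence $\omega_\zeta(k)=(-1)^bP$, and
reading off the hook lengths gives the stated values of $P$.

For the four factors $x!$, $g(x)$, $(x+1)!/(x-1)$ and $(x+2)(x-1)!$, the ratio of
the value at $x+1$ to the value at $x$ is
\[
x+1,\qquad x+1-\frac1{x+1},\qquad x+1-\frac2x,\qquad x+1-\frac2{x+2},
\]
respectively. These ratios increase with $x$. As $a+b$ is fixed in each row, $P$ is
log-convex in $a$, and its maximum over any interval occurs at an endpoint. This
gives the upper bounds. (In the last row the other endpoint, $a=2$, gives the
stated bound multiplied by $2/(n-4)\le1$.)

The three bounds equal $(n-3)!$ times $\frac6{n-3}$, $\frac3{n-4}$ and
$\frac3{n-5}$, which proves the last assertion for $n\ge8$. For $n=7$, a positive
value requires $b$ to be even. Then $(a,b)$ is $(3,2)$ or $(2,2)$, and
$P=24=(n-3)!$.
\end{proof}

\begin{lem}\label{lem:short}
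Let $n\ge5$, and let $\zeta\vdash n$ have depth at least $2$.
\begin{itemize}
\item[\rm(a)] If $j=2$ and $\zeta\ne(3^2),(2^3)$, then
$|\tc_\zeta(k)|\le\frac{6}{n(n+1)}$.
\item[\rm(b)] If $j\ge3$, then $|\tc_\zeta(k)|\le\frac{j(j-1)}{n(n-1)}$.
\item[\rm(c)] If $j\ge4$ and $\zeta$ is deep, then
$|\tc_\zeta(k)|\le\frac{(j-1)(j-2)}{(n-1)(n-2)}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In depth $2$, Table~\ref{tab:char} gives
$|\tc_\zeta(k)|\le\frac2{n(n-3)}$, which suffices as $n\ge5$. For deep $\zeta$,
Lemma~\ref{lem:long} gives $|\tc_\zeta(k)|\le\frac6{n(n-1)(n-5)}$, which suffices
for $n\ge7$. The only deep partitions of $6$ with $a+b+1=4$ are the two excluded
ones.

(b), (c) We fix $k$ and use induction on $n$. In depth $2$, part (b) follows from
Table~\ref{tab:char} and \eqref{eq:two}, because
$\frac{j-2}{n-2}\le\frac jn$ and
$\tc_{(n-2,2)}(2)=\frac{n-4}n\le\frac{(n-2)(n-3)}{n(n-1)}$.

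Let $\zeta$ be deep. By Theorem~\ref{thm:rules}(c), $\tc_\zeta(k)$ is an average of
numbers $\tc_\nu(k)$ in which every $\nu\vdash n-1$ has depth at least $2$. If
$j\ge4$, then (b) for $n-1$ gives (c) for $n$, and (c) implies (b). If $j=3$, then
(a) for $n-1$ gives (b) for $n$, unless some $\nu$ is $(3^2)$ or $(2^3)$. In that
case $\zeta$ is $(4,3)$ or $(3^2,1)$ up to conjugation. By
Theorem~\ref{thm:rules}, their normalized characters on a $4$-cycle are
$-\frac2{14}$ and $-\frac1{21}$, and the required bound is $\frac17$.
\end{proof}

Since $j<n$ and $\frac6{n(n+1)}<\frac1{n-1}$, parts (a) and (b) show that, for
$n\ge7$,
\begin{equation}\label{eq:dom}
|\omega_\zeta(k)|<\omega_{(n-1,1)}(k)
\quad\text{if $k\le n-2$ and $\zeta$ has depth at least $2$.}
\end{equation}

We next compare the sign and standard representations. By \eqref{eq:std},
\begin{equation}\label{eq:D}
D^I:=\frac{\lambda^I_{(1^n)}-\lambda^I_{(n-1,1)}}{n(n-2)!}
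=\sum_{k\in I}(-1)^{k-1}t_k,\qquad
t_k=\begin{cases}
\frac1{j!},& k\text{ odd},\\[3pt]
\frac1{j!}\bigl(1+\frac{2(j-1)}k\bigr),& k\text{ even}.
\end{cases}
\end{equation}
All $t_k$ are positive, and $t_2=t_3$.

\begin{lem}\label{lem:sign}
Let $n\ge7$.
\begin{itemize}
\item[\rm(a)] Suppose $n\notin I$. If $I=\{2,3\}$, then $D^I=0$. Otherwise $D^I>0$
when $\max I$ is odd, and $D^I<0$ when $\max I$ is even.
\item[\rm(b)] If $n$ is even and $\max I=n-1$, then $D^I>\frac16$.
\item[\rm(c)] If $n\in I$ and $n-1\notin I$, then $D^I>\frac12$ for odd $n$, and
$D^I<0$ for even $n$.
\end{itemize}
\end{lem}

\begin{proof}
We claim that $t_k>t_{k-1}+t_{k-2}$ for $4\le k\le n-1$. Multiply both sides by
$(j+1)!$. For odd $k$ the left side becomes $j+1$, and the right side becomes
\[
1+\frac{2j}{k-1}+\frac1{j+2}\le1+\frac j2+\frac13<j+1.
\]
For even $k$ the left side is at least $2$, with equality only if $j=1$. The right
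side is $1+\frac1{j+2}\bigl(1+\frac{2(j+1)}{k-2}\bigr)\le2$, with equality only if
$k=4$. As $k+j\ge7$, the claim follows. Iterating it and using $t_2=t_3$, we get
\begin{equation}\label{eq:fib}
t_k>t_{k-1}+t_{k-3}+t_{k-5}+\cdots\qquad(4\le k\le n-1),
\end{equation}
where all indices are at least $2$.

So if $4\le\max I\le n-1$, the last term of the sum in \eqref{eq:D} outweighs all
terms of the opposite sign together. With $t_2=t_3$, this proves (a). In (b),
inequality \eqref{eq:fib} for $k=n-3$ gives
\[
D^I>t_{n-1}-t_{n-2}-t_{n-3}=1-\Bigl(\frac12+\frac1{n-2}\Bigr)-\frac16\ge\frac16.
\]
In (c), the same inequality for $k=n-2$ gives $(-1)^{n-1}D^I>t_n-t_{n-2}$. This
difference is $\frac12$ for odd $n$, and $\frac12-\frac2n-\frac1{n-2}>0$ for even
$n\ge8$.
\end{proof}

We can now prove the first block of Table~\ref{tab:main}.

\begin{thm}[{\cite[Theorem 3.5]{LXZ}}]\label{thm:A}
Let $n\ge7$ and $\max I\le n-2$. The partitions attaining $\Lambda$ are exactly
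\begin{itemize}
\item[\rm(a)] $(n-1,1)$ and $(2,1^{n-2})$, with multiplicity $2(n-1)^2$, if $I$ is odd;
\item[\rm(b)] $(n-1,1)$ and $(1^n)$, with multiplicity $(n-1)^2+1$, if $I=\{2,3\}$;
\item[\rm(c)] $(1^n)$, with multiplicity $1$, if $I$ is not odd and $\max I$ is odd
and at least $5$;
\item[\rm(d)] $(n-1,1)$, with multiplicity $(n-1)^2$, if $\max I$ is even.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:dom}, no partition of depth at least $2$ attains $\Lambda$. By
\eqref{eq:conj} and \eqref{eq:std},
$\lambda^I_{(2,1^{n-2})}\le\lambda^I_{(n-1,1)}$, with equality exactly when $I$ is
odd. This settles (a), where $(1^n)$ gives the degree. In the other cases only
$(n-1,1)$ and $(1^n)$ remain, and Lemma~\ref{lem:sign}(a) decides between them. The
multiplicities come from Proposition~\ref{pr:eig}.
\end{proof}

In particular, the Aldous property holds in cases (a), (b) and (d) and fails in
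case (c). We also recover the conjecture of \cite{MR}.

\begin{cor}[{\cite[Corollary 3.7]{LXZ}}]
If $n\ge4$ and $2\le k\le n-2$, then $\Cay(S_n,C(n,k))$ has the Aldous property,
and $\Lambda=\frac{n-k-1}{n-1}\binom nk(k-1)!$.
\end{cor}

\begin{proof}
The partition $(1^n)$ gives either the degree or a negative eigenvalue. So it is
enough that $|\tc_\zeta(k)|\le\tc_{(n-1,1)}(k)$ in depth at least $2$. For $n\ge5$
this follows from Lemma~\ref{lem:short}, since its two exceptions satisfy
$|\tc_\zeta(4)|=\frac15=\tc_{(5,1)}(4)$. For $n=4$ the only such partition is
$(2^2)$, and $\chi_{(2^2)}(2)=0$.
\end{proof}

\section{$\Cay(S_n,C(n,I))$ with $I\cap\{n-1,n\}=\{n-1\}$}\label{sec:B}

We first bound $\Lambda$ from below.

\begin{lem}\label{lem:lower}
Let $n\ge7$ and $\max I=n-1$.
\begin{itemize}
\item[\rm(a)] If $n$ is odd, then $\Lambda>(n-2)(n-4)!$.
\item[\rm(b)] If $n$ is even and $I$ is odd, then $\Lambda\ge3(n-3)(n-5)!$.
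\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\zeta=(2^2,1^{n-4})$. By \eqref{eq:conj} and \eqref{eq:top},
$\omega_\zeta(n-1)=2(n-2)(n-4)!$, which settles the case $I=\{n-1\}$. Otherwise
\eqref{eq:dom} gives
$2\Lambda\ge\lambda^I_{(n-1,1)}+\lambda^I_\zeta>2(n-2)(n-4)!$.

(b) If $n-3\in I$, then \eqref{eq:std} gives
$\Lambda\ge\omega_{(n-1,1)}(n-3)>(n-2)!/3>3(n-3)(n-5)!$. If not, every
$k\in I\setminus\{n-1\}$ has $j\ge5$, so $\omega_{(n-3,2,1)}(k)>0$ by
Table~\ref{tab:char}. Hence
$\Lambda\ge\omega_{(n-3,2,1)}(n-1)=3(n-3)(n-5)!$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.6]{LXZ}}]\label{thm:B}
Let $n\ge7$ and $\max I=n-1$.
\begin{itemize}
\item[\rm(a)] If $n$ is even and $I$ is not odd, then only $(1^n)$ attains $\Lambda$,
and the multiplicity is $1$.
\item[\rm(b)] If $n$ is even and $I$ is odd, then the partitions attaining $\Lambda$
form one or both of the pairs $\{(n-1,1),(2,1^{n-2})\}$ and
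$\{(n-3,2,1),(3,2,1^{n-5})\}$.
\item[\rm(c)] If $n$ is odd, then every partition attaining $\Lambda$ is one of
$(n-1,1)$, $(2,1^{n-2})$, $(n-3,2,1)$ and $(2^2,1^{n-4})$.
\end{itemize}
\end{thm}

\begin{proof}
Recall that $\omega_{(n-1,1)}(n-1)=0$. So for $\zeta$ of depth at least $2$,
\eqref{eq:dom} gives
\begin{equation}\label{eq:B}
\lambda^I_\zeta\le\lambda^I_{(n-1,1)}+\omega_\zeta(n-1),
\quad\text{with strict inequality unless } I=\{n-1\}.
\end{equation}

(a) In \eqref{eq:B} we have $\omega_\zeta(n-1)\le(n-2)!$ by \eqref{eq:top} and
Lemma~\ref{lem:long}. Also $\lambda^I_{(2,1^{n-2})}\le\lambda^I_{(n-1,1)}$. On the
other hand, $\lambda^I_{(1^n)}>\lambda^I_{(n-1,1)}+(n-2)!$ by
Lemma~\ref{lem:sign}(b).

(b), (c) The partition $(1^n)$ gives the degree in (b), and it is excluded by
Lemma~\ref{lem:sign}(a) in (c). Both partitions of depth $1$ are on the lists, and
in (b) conjugate partitions have equal eigenvalues. It remains to identify a
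partition $\zeta$ of depth at least $2$ that attains $\Lambda$.

Since $\Lambda\ge\lambda^I_{(n-1,1)}$, and $\Lambda>0$ by Lemma~\ref{lem:lower},
it follows from \eqref{eq:B} that $\omega_\zeta(n-1)>0$. In depth $2$ this forces
$n$ to be odd and $\zeta=(2^2,1^{n-4})$. So let $\zeta$ be deep. By
Lemma~\ref{lem:long},
\[
\zeta=(a+1,2,1^{b-1}),\qquad a+b=n-2,\qquad a,b\ge2,\qquad b\text{ even},
\]
and $\omega_\zeta(n-1)=P=g(a)g(b)$. If $b=2$, then $\zeta=(n-3,2,1)$. If $a=2$, then
$n$ is even and $\zeta=(3,2,1^{n-5})$. We now assume $a,b\ge3$ and derive a
contradiction. Note that $b\ge4$, so $n\ge9$.

Put $m=3$ in case (b) and $m=2$ in case (c), so that $\min I\ge m$, and let
$\theta=1-\frac m{n-2}$. Then
\[
\omega_\zeta(k)\le\theta\,\omega_{(n-1,1)}(k)\qquad(m\le k\le n-2).
\]
Indeed, the ratio $\omega_\zeta(k)/\omega_{(n-1,1)}(k)$ is at most
$\frac{j-2}{n-2}=1-\frac k{n-2}$ for $j\ge4$ by Lemma~\ref{lem:short}(c), it is at
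most $\frac3n<\theta$ for $j=3$ by Lemma~\ref{lem:short}(b), and it is $0$ for
$j=2$ by Lemma~\ref{lem:long}. Summing over $I$, we obtain
\[
\Lambda=\lambda^I_\zeta\le\theta\lambda^I_{(n-1,1)}+P\le\theta\Lambda+P,
\qquad\text{that is,}\qquad \Lambda\le\frac{(n-2)P}m .
\]
If $n$ is odd, log-convexity gives $P\le g(3)g(n-5)=8(n-4)(n-6)!$, so
\[
\Lambda\le\frac4{n-5}\cdot(n-2)(n-4)!\le(n-2)(n-4)!.
\]
If $n$ is even, then $a,b\ge4$ and $n\ge10$. Hence
$P\le g(4)g(n-6)=30(n-5)(n-7)!$, and
\[
\Lambda\le\frac{10(n-2)}{3(n-3)(n-6)}\cdot3(n-3)(n-5)!
\le\frac{80}{84}\cdot3(n-3)(n-5)!.
\]
Both conclusions contradict Lemma~\ref{lem:lower}.
\end{proof}

\section{$\Cay(S_n,C(n,I))$ with $n\in I$}\label{sec:C}

Here we compare the other partitions with $(n-2,1^2)$. The comparison works
whether or not $n-1\in I$.

\begin{lem}\label{lem:wedge}
Let $n\ge7$ and $n\in I$, and let $\zeta\ne(n-2,1^2),(3,1^{n-3})$ have depth at
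least $2$. Then $\lambda^I_\zeta<\lambda^I_{(n-2,1^2)}$, except possibly when $n$ is
odd, $n-1\in I$ and $\zeta=(2^2,1^{n-4})$.
\end{lem}

\begin{proof}
Put $E(k)=\omega_\zeta(k)-\omega_{(n-2,1^2)}(k)$, and let $T$ be the sum of
$\omega_\zeta(k)$ over the $k\in I$ with $k\ge n-2$. By \eqref{eq:top},
\[
\lambda^I_\zeta-\lambda^I_{(n-2,1^2)}=T-2(n-3)!+\sum_{k\in I,\ k\le n-3}E(k).
\]
Suppose $\zeta$ is deep. At most one term of $T$ is nonzero, and
$T\le\frac65(n-3)!$, by Lemma~\ref{lem:long}. Lemma~\ref{lem:short}(c) gives
$E(k)\le0$ for $3\le k\le n-4$, and $E(2)\le\frac n{n-2}<2$.
Lemma~\ref{lem:short}(b) gives
\[
E(n-3)\le\frac{n!}{6(n-3)}\Bigl(\frac6{n(n-1)}-\frac2{(n-1)(n-2)}\Bigr)
=\frac23(n-3)!.
\]
Suppose instead that $\zeta$ is $(n-2,2)$ or $(2^2,1^{n-4})$. Outside the
exceptional case, \eqref{eq:top} gives $T\le(n-1)(n-4)!\le\frac32(n-3)!$, and
\eqref{eq:two} gives $E(k)\le2\delta_{k,2}$ for all $k\le n-3$.

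As $\frac32<\frac65+\frac23=\frac{28}{15}$ and $(n-3)!\ge24$, in both cases
\[
\lambda^I_\zeta-\lambda^I_{(n-2,1^2)}\le2-\frac2{15}(n-3)!<0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:std}
Let $n\ge7$ and $n\in I$. Then
$0\le\lambda^I_{(n-2,1^2)}-\lambda^I_{(n-1,1)}\le n(n-3)!$, and $(n-1,1)$ does not
attain $\Lambda$.
\end{lem}

\begin{proof}
By Table~\ref{tab:char},
\[
\omega_{(n-2,1^2)}(k)-\omega_{(n-1,1)}(k)
=n(n-3)!\,\frac{1-j}{j!}-\frac n{n-2}\,\delta_{k,2}.
\]
This is $n(n-3)!$ for $k=n$, zero for $k=n-1$, and negative for $k\le n-2$. Its sum
over all $k$ vanishes, because $\sum_{j=0}^{n-2}\frac{1-j}{j!}=\frac1{(n-2)!}$. The
two inequalities follow, and the first is strict unless
$I\supseteq\{2,\ldots,n-2\}$. So we may assume this inclusion.

If $n$ is odd, then $t_{n-1}=t_n=1$, and so $D^I\ge D^{\{2,\ldots,n-2\}}>0$ by
Lemma~\ref{lem:sign}(a). As $2\in I$, we get
$\Lambda\ge\lambda^I_{(1^n)}>\lambda^I_{(n-1,1)}$. If $n$ is even, then
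\eqref{eq:conj} and \eqref{eq:std} give
\[
\lambda^I_{(2,1^{n-2})}-\lambda^I_{(n-1,1)}
=2(n-2)!\Biggl(1-\sum_{\substack{2\le j\le n-2\\ j\text{ even}}}
\frac{n(j-1)}{(n-j)\,j!}\Biggr).
\]
Since $n\ge8$, the terms with $j=2$ and $j=4$ are at most $\frac23$ and $\frac14$.
As $\frac n{n-j}\le j$, the others add up to at most
$\frac1{4!}+\frac1{6!}+\cdots<\frac1{12}$. Hence
$\Lambda\ge\lambda^I_{(2,1^{n-2})}>\lambda^I_{(n-1,1)}$.
\end{proof}

The next theorem completes Table~\ref{tab:main}.

\begin{thm}[{\cite[Theorems 5.4 and 6.3]{LXZ}}]\label{thm:C}
Let $n\ge7$ and $n\in I$.
\begin{itemize}
\item[\rm(a)] If $n-1\notin I$, $n$ is odd and $I$ is not odd, then only $(1^n)$
attains $\Lambda$, and the multiplicity is $1$.
\item[\rm(b)] If $I$ is odd, then exactly $(n-2,1^2)$ and $(3,1^{n-3})$ attain
$\Lambda$, and the multiplicity is $(n-1)^2(n-2)^2/2$.
\item[\rm(c)] If $n-1\notin I$ and $n$ is even, then every partition attaining
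$\Lambda$ is $(n-2,1^2)$ or $(2,1^{n-2})$.
\item[\rm(d)] If $n-1\in I$ and $n$ is even, then every partition attaining $\Lambda$
is one of $(1^n)$, $(n-2,1^2)$ and $(2,1^{n-2})$.
\item[\rm(e)] If $n-1\in I$ and $n$ is odd, then every partition attaining $\Lambda$
is one of $(1^n)$, $(n-2,1^2)$, $(3,1^{n-3})$ and $(2^2,1^{n-4})$.
\end{itemize}
\end{thm}

\begin{proof}
Lemmas~\ref{lem:wedge} and \ref{lem:std} leave only $(1^n)$, $(2,1^{n-2})$,
$(n-2,1^2)$ and $(3,1^{n-3})$, together with $(2^2,1^{n-4})$ in case (e). Since
$\omega_{(n-2,1^2)}(k)\ge0$ for all $k$, with strict inequality for $k=n$,
equation \eqref{eq:conj} gives
\[
\lambda^I_{(3,1^{n-3})}\le\lambda^I_{(n-2,1^2)},
\quad\text{strictly if $n$ is even.}
\]
Since $\omega_{(n-1,1)}(k)\ge0$ for $k<n$, it also gives
$\lambda^I_{(2,1^{n-2})}\le\lambda^I_{(n-1,1)}<\Lambda$ if $n$ is odd. This proves
(d) and (e). It proves (b) as well, because there $(1^n)$ gives the degree and
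conjugate partitions have equal eigenvalues.

In (c), Lemma~\ref{lem:sign}(c) excludes $(1^n)$. In (a), the same lemma and
Lemma~\ref{lem:std} give
\[
\lambda^I_{(1^n)}>\lambda^I_{(n-1,1)}+\tfrac12n(n-2)!
>\lambda^I_{(n-2,1^2)}\ge\lambda^I_{(3,1^{n-3})}.
\]
The multiplicities come from Proposition~\ref{pr:eig} and Table~\ref{tab:char}.
\end{proof}

\begin{cor}[{\cite[Corollaries 5.5 and 6.4]{LXZ}}]
For $n\ge7$, the Aldous property fails for $\Cay(S_n,C(n,I))$ whenever $n\in I$.
\end{cor}

\begin{re}
All four partitions in Theorem~\ref{thm:C}(e) can attain $\Lambda$ together. Take
$n=23$ and $I=\{19,22,23\}$. In units of $20!$, the three classes have sizes
$\frac{1771}{76}$, $483$ and $462$. In the same units, Table~\ref{tab:char} and
\eqref{eq:conj} give
\begin{align*}
\lambda^I_{(1^{23})}&=\frac{1771}{76}-483+462=\frac{175}{76},\\
\lambda^I_{(21,1^2)}=\lambda^I_{(3,1^{20})}
&=\frac{1771}{76}\cdot\frac6{462}+2=\frac{175}{76},\\
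\lambda^I_{(2^2,1^{19})}
&=\frac{1771}{76}\cdot\frac4{460}+483\cdot\frac2{460}=\frac{175}{76}.
\end{align*}
By Theorem~\ref{thm:C}(e), this common value is $\Lambda$. So the bound of four
representations is sharp. The example also disproves
\cite[Conjecture~6.1]{LXZ}, which asserts that in case (e) the eigenvalue of
$(3,1^{n-3})$ is strictly smaller than the largest of the other three.
\end{re}

\end{document}
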